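\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\bl}{\bar{\lambda}_1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[]{Min-max extremal metrics for the first Laplace eigenvalue on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved that the first renormalized Laplace eigenvalue has a maximizer on the closed orientable surface of genus $\gamma$, and that the maximum $\Lambda_1(\gamma)$ is larger than $\Lambda_1(\gamma-1)$. We prove that the maximizer is not the only extremal metric above this threshold. For every $\gamma\geq 3$, at least four non-homothetic metrics with eigenvalue in $(\Lambda_1(\gamma-1),\Lambda_1(\gamma)]$ are induced by branched minimal immersions into spheres by first eigenfunctions. On non-orientable surfaces of Euler characteristic at most $-2$, we find two extremal metrics above the corresponding threshold.

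The proof combines a Lusternik--Schnirelmann theory for the first eigenvalue on surface bundles with a gluing construction that increases the eigenvalue for a whole family of handles at once.
\end{abstract}

\maketitle

For a Riemannian metric $g$ on a closed connected surface $\Sigma$, let $\lambda_1(g)$ be the first non-zero eigenvalue of the Laplacian and $A_g(\Sigma)$ the area. We set
$$ \bl(g):=\lambda_1(g)A_g(\Sigma), \qquad \Lambda_1(\Sigma):=\sup_g\bl(g), $$
and we write $\Lambda_1(\gamma)$ if $\Sigma$ is orientable of genus $\gamma$. Hersch \cite{hersch} found $\Lambda_1(0)=8\pi$, and the supremum is always finite by Yang--Yau \cite{yangyau} and Li--Yau \cite{liyau}. Since Nadirashvili's work on the torus \cite{nadirashvili}, the study of $\bl$ is also a source of minimal surfaces. We call a metric \emph{extremal} if, up to a dilation, it is induced by a branched minimal immersion into a round sphere whose coordinates are first eigenfunctions. It is then smooth outside finitely many conical points. Maximizers of $\bl$ are extremal.

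The existence of maximizers is governed by the threshold
$$ \Lambda_1^-(\Sigma):=\max\left\{\Lambda_1(M)\ ;\ \Sigma\simeq M\sharp M',\ M'\not\simeq\Sph^2\right\}. $$
Connected sums do not decrease $\Lambda_1$ \cite{ces,ms}, so that $\Lambda_1^-(\Sigma)=\Lambda_1(\gamma-1)$ in the orientable case. A maximizer exists as soon as $\Lambda_1(\Sigma)>\Lambda_1^-(\Sigma)$ \cite{petrides14,ms}. Building on Karpukhin--Kusner--McGrath--Stern \cite{kkms}, Petrides \cite{petrides} proved this inequality for orientable surfaces, and Karpukhin--Petrides--Stern \cite{kps} proved it for the remaining ones. These theorems give \emph{one} extremal metric with $\bl>\Lambda_1^-(\Sigma)$.

\subsection*{Main existence results}

We obtain this metric as the first term of a min-max sequence. Let us say that $\Sigma$ \emph{has $r$ extremal levels} if there are numbers
$$ \Lambda_1(\Sigma)=c_1\geq c_2\geq\cdots\geq c_r>\Lambda_1^-(\Sigma) $$
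such that
\begin{itemize}
\item for each $j$, some extremal metric on $\Sigma$ satisfies $\bl=c_j$;
\item if $c_j=c_{j+1}$, infinitely many pairwise non-conformal extremal metrics on $\Sigma$ satisfy $\bl=c_j$.
\end{itemize}
There are then at least $r$ pairwise non-homothetic extremal metrics above the threshold, and one of them is a maximizer. The existence and monotonicity theorems for $\bl$ in \cite{petrides,kps} are the case $r=1$.

\begin{theo}\label{theo:orientable}
The closed orientable surface of genus $\gamma\geq3$ has four extremal levels. In particular it carries at least four pairwise non-homothetic extremal metrics such that
$$ \Lambda_1(\gamma-1)<\bl\leq\Lambda_1(\gamma). $$
It has five extremal levels if $\Lambda_1(\gamma-1)$ is realized by a metric without conical points.
\end{theo}

\begin{theo}\label{theo:nonorientable}
Every closed non-orientable surface with $\chi(\Sigma)\leq-2$ has two extremal levels.
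\end{theo}

Small topologies have to be set apart. There are exactly two extremal metrics on the torus and only one on the Klein bottle \cite{ei,egj,ckm}, while the maximizers in genus two form a continuum \cite{ns}. In large genus, several extremal metrics are known from symmetric constructions: the Lawson surfaces \cite{choesoret}, and the surfaces of \cite{kkms}, whose number grows with the genus. These have $\bl<16\pi=\Lambda_1(2)$, so that they lie below the range of Theorem \ref{theo:orientable}. To our knowledge, no second extremal metric was known in this range for general $\gamma$.

Both theorems come from the following principle. We denote by $\Mod(\Sigma)$ the group of isotopy classes of diffeomorphisms of $\Sigma$. Families of weighted surfaces, defined in Section \ref{sec:framework}, include continuous families of metrics on the fibers of a bundle.

\begin{theo}\label{theo:minmax}
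Assume that $\chi(\Sigma)<0$, and let $X\to P$ be a smooth bundle with fiber $\Sigma$ over a closed connected manifold. Assume that
\begin{enumerate}
\item $\pi_1(P)$ is torsion-free and the monodromy $\pi_1(P)\to\Mod(\Sigma)$ is injective;
\item there are $r-1$ classes in $H^1(P;\Z/2)$ with non-zero cup product;
\item $X$ carries a family of weighted surfaces with $\bl>\Lambda_1^-(\Sigma)$ on every fiber.
\end{enumerate}
Then $\Sigma$ has $r$ extremal levels.
\end{theo}

\subsection*{Overview of variational approaches}

The usual route to a maximizer goes through a maximization in each conformal class \cite{petrides14}. It is not suited to saddle points, because a conformal class may contain several maximizers. As in \cite{petrides}, we apply Ekeland's principle to all metrics at once. We apply it to whole families, a classical device of critical point theory \cite{ghoussoub}. The resulting Palais--Smale-like sequences converge thanks to the local stability of first eigenfunctions, an idea that has been used for maximizing sequences in \cite{petrides14,knpp,vinokurov}.

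The strict inequalities of \cite{petrides,kps} are proved by contradiction: if no small handle increases the eigenvalue, some conformal eigenmap has a vanishing differential at a regular point of the metric. We read this argument of Petrides in the dual direction. It then provides a first-order correction of the metric that turns a \emph{given} small handle into a gain. The admissible corrections form a convex set, so that they can be chosen continuously as the handle moves. We slide the handle along a closed curve, rotate it and twist it. This gives a three-dimensional torus of surfaces above the threshold, whose fundamental group injects into $\Mod(\Sigma)$. The estimates in the handle and in the cross-cap are variants of those of \cite{kkms} and \cite{kps}.

\subsection*{Side results and open questions}

In the orientable case, we use \cite{petrides} only for the existence of a maximizer in genus $\gamma-1$. By induction from genus two \cite{ns}, we therefore also get another proof of the results of \cite{petrides} on $\bl$.

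One would like a complete critical point theory for $\bl$ on the moduli space, like the one for the systole \cite{akrout}. Since $\Mod(\Sigma)$ has virtual cohomological dimension $4\gamma-5$ \cite{harer}, there should be $4\gamma-4$ min-max values, each one realized in genus $\gamma$. We do not prove this, and our count does not grow with $\gamma$: below $\Lambda_1^-(\Sigma)$, we cannot prevent the conformal classes from degenerating. We also leave open the non-orientable surface with $\chi=-1$, and the combinations of eigenvalues studied in \cite{petrides}.

\subsection*{Organization of the paper}

Theorem \ref{theo:minmax} is proved in Section \ref{sec:framework}. In Section \ref{sec:handle}, we build the families of handles and cross-caps and deduce Theorems \ref{theo:orientable} and \ref{theo:nonorientable}.

\section{Variational framework}\label{sec:framework}

In this section $\chi(\Sigma)<0$. We denote by $\mathcal T$ the Teichm\"uller space of $\Sigma$, on which $\Mod(\Sigma)$ acts properly discontinuously, and by $\mathcal M=\mathcal T/\Mod(\Sigma)$ the moduli space.

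\subsection{Weighted surfaces and first variation}

A \emph{weighted surface} is a pair $(\sigma,\mu)$, where $\sigma$ is a continuous metric on $\Sigma$ and $\mu$ is a non-zero measure with a continuous non-negative density. For $u\in H^1(\Sigma)$ we set
$$ D_\sigma(u):=\int_\Sigma|\nabla u|_\sigma^2\,dA_\sigma,\qquad R_{\sigma,\mu}(u):=\frac{\mu(\Sigma)\,D_\sigma(u)}{\min_{s\in\R}\int_\Sigma(u-s)^2d\mu}, $$
with $R_{\sigma,\mu}(u)=+\infty$ if the denominator vanishes, and
$$ \bl(\sigma,\mu):=\min_u R_{\sigma,\mu}(u),\qquad \lambda_1(\sigma,\mu):=\frac{\bl(\sigma,\mu)}{\mu(\Sigma)}. $$
These numbers depend on $\sigma$ only through its conformal class, and $\bl(g,dA_g)=\bl(g)$. We let $K(\sigma,\mu)$ be the finite-dimensional space of first eigenfunctions, that is of weak solutions of $\Delta_\sigma u\,dA_\sigma=\lambda_1 u\,d\mu$. A function or a map $u$ is \emph{normalized} if $\int|u|^2d\mu=\mu(\Sigma)$. Quadratic forms are extended to maps by summing over the coordinates.

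\begin{lem}\label{lem:continuity}
If $\sigma_n\to\sigma$ uniformly and if the densities of $\mu_n$ converge uniformly to that of $\mu$, then $\bl(\sigma_n,\mu_n)\to\bl(\sigma,\mu)$. Any sequence of normalized $u_n\in K(\sigma_n,\mu_n)$ subconverges strongly in $H^1$ to a normalized $u\in K(\sigma,\mu)$.
\end{lem}

\begin{proof}
A fixed test function gives $\limsup\bl(\sigma_n,\mu_n)\leq\bl(\sigma,\mu)$. Since $\int u_n\,d\mu_n=0$ and $D_{\sigma_n}(u_n)=\bl(\sigma_n,\mu_n)$, the sequence $(u_n)$ is bounded in $H^1$. A weak limit $u$ is normalized and has zero mean, so that $\bl(\sigma,\mu)\leq D_\sigma(u)\leq\liminf\bl(\sigma_n,\mu_n)$. Hence $u$ is a minimizer and the energies converge.
\end{proof}

By smooth approximation, $\bl(\sigma,\mu)\leq\Lambda_1(\Sigma)$ for every weighted surface. For a symmetric $2$-tensor $k$, a signed measure $\omega$ with a continuous density and a normalized $u\in K(\sigma,\mu)$, a direct computation gives
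\begin{equation}\label{eq:firstvariation}
\frac{d}{dt}\Big|_{t=0}R_{\sigma+tk,\mu+t\omega}(u)=\int_\Sigma\langle T_\sigma(u),k\rangle_\sigma\,dA_\sigma+\lambda_1(\sigma,\mu)\int_\Sigma(1-u^2)\,d\omega,
\end{equation}
where $T_\sigma(u):=\frac12|\nabla u|_\sigma^2\,\sigma-du\otimes du$. A map $\Phi$ is weakly conformal if and only if $T_\sigma(\Phi)=0$.

We quote two results. The first one is due to Kokarev \cite{kokarev}: on a smooth closed Riemannian surface, the second eigenvalue of a Schr\"odinger operator with a bounded potential has multiplicity at most $7-2\chi$. It applies in isothermal coordinates and gives
\begin{equation}\label{eq:multiplicity}
\dim K(\sigma,\mu)\leq N:=7-2\chi(\Sigma)\qquad\text{if $\sigma$ is of class } \mathcal C^1.
\end{equation}
The second one is due to Karpukhin and Medvedev \cite{km} (see also \cite{petrides14,ms}). It concerns the supremum $\Lambda_1(\Sigma,[\sigma])$ of $\bl$ in a conformal class. Along a sequence of classes that degenerates to a nodal surface, $\Lambda_1(\Sigma,[\sigma_n])$ converges to the largest of the following numbers: the conformal suprema of the compactified components of the limit, $\Lambda_1(\Sph^2)$ if a two-sided curve is pinched, and $\Lambda_1(\RP)$ if a one-sided curve is pinched. All these surfaces are proper connected summands of $\Sigma$. Therefore
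\begin{equation}\label{eq:degeneration}
\limsup_{n\to\infty}\Lambda_1(\Sigma,[\sigma_n])\leq\Lambda_1^-(\Sigma)\quad\text{if $[\sigma_n]$ leaves every compact subset of }\mathcal M.
\end{equation}

\subsection{Families and min-max levels}

Let $X\to P$ be as in Theorem \ref{theo:minmax}, with fibers $\Sigma_x$. A \emph{family} is a weighted surface $(\sigma_x,\mu_x)$ on each fiber, such that the metric and the density are continuous on $X$. It is \emph{smooth} if they are smooth on $X$. By Lemma \ref{lem:continuity}, the function $x\mapsto\bl(\sigma_x,\mu_x)$ is continuous, and it can be uniformly approximated by using smooth families. In a smooth family, we may assume that $\sigma_x$ is hyperbolic and that $\mu_x(\Sigma_x)=1$, without changing $\bl$.

An open set $O\subset P$ is \emph{null} if all its loops are contractible in $P$. For a closed set $A\subset P$, let $\cat A$ be the least number of null open sets that cover $A$. Classes in $H^1(P;\Z/2)$ vanish on null sets. If $P$ were covered by $r-1$ null sets, any product of $r-1$ such classes would then vanish. Hence $\cat P\geq r$ by assumption (2), and we can set for $1\leq j\leq r$
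\begin{equation}\label{eq:levels}
c_j:=\sup\left\{\min_{x\in A}\bl(\sigma_x,\mu_x)\ ;\ (\sigma,\mu)\text{ a family},\ A\subset P\text{ closed},\ \cat A\geq j\right\}.
\end{equation}
These numbers do not increase with $j$. Any metric on one fiber extends to a family, so that $c_1=\Lambda_1(\Sigma)$. Assumption (3) gives $c_r>\Lambda_1^-(\Sigma)\geq8\pi$.

\begin{lem}\label{lem:null}
Every finite subset of $\mathcal M$ has an open neighborhood $\mathcal U$ such that, for every smooth family, the open set $\{x\in P\ ;\ [\sigma_x]\in\mathcal U\}$ is null.
\end{lem}

\begin{proof}
By proper discontinuity, we can choose $\mathcal U$ so that each connected component of its preimage in $\mathcal T$ has a finite stabilizer. A smooth family defines a continuous map from the universal cover of $P$ to $\mathcal T$, equivariant under the monodromy. If $[\sigma_x]$ stays in $\mathcal U$ along a loop, the monodromy of this loop preserves one of these components, and thus has finite order. By assumption (1), the loop is contractible.
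\end{proof}

\subsection{From almost optimal families to Palais--Smale-like sequences}

For a smooth family with hyperbolic fibers, we denote by $\|(k,w)\|_x$ the $\mathcal C^1$ norm, with respect to $\sigma_x$, of a pair made of a symmetric $2$-tensor and a function on $\Sigma_x$.

\begin{prop}\label{prop:ekeland}
Let $(\sigma_x,\mu_x)$ be a smooth family with $\sigma_x$ hyperbolic and $\mu_x(\Sigma_x)=1$. Let $A\subset P$ be closed and non-empty, let $c\in\R$ and $0<\eps<\frac12$. Assume that $\min_A\bl\geq c-\eps^2$ for this family, and that $\min_A\bl\leq c$ for every family. Then there are a point $x\in A$, a weighted surface $(\sigma',\mu')$ of class $\mathcal C^1$ on $\Sigma_x$ with
$$ |\sigma'-\sigma_x|_{\sigma_x}\leq\eps,\qquad |\mu'(\Sigma_x)-1|\leq2\pi|\chi(\Sigma)|\,\eps,\qquad c-\eps^2\leq\bl(\sigma',\mu')\leq c, $$
and a normalized map $\Phi\in K(\sigma',\mu')^N$ such that, for all $k$ and all $w\geq0$,
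\begin{equation}\label{eq:PS}
\int\langle T_{\sigma'}(\Phi),k\rangle_{\sigma'}\,dA_{\sigma'}+\lambda_1(\sigma',\mu')\int(1-|\Phi|^2)\,w\,dA_{\sigma_x}\leq\eps\,\|(k,w)\|_x.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Ekeland's principle.} Let $\mathcal B$ be the space of fiberwise pairs $\xi=(k_x,w_x)_{x\in P}$ that are continuous on $X$ together with their first derivatives along the fibers. It is a Banach space for the norm $\|\xi\|=\sup_x\|\xi_x\|_x$. On the closed set $\mathcal C=\{\|\xi\|\leq\frac12,\ w\geq0\}$, we define
$$ (\sigma_x^\xi,\mu_x^\xi):=(\sigma_x+k_x,\ \mu_x+w_x\,dA_{\sigma_x}),\qquad m(\xi):=\min_{x\in A}\bl(\sigma_x^\xi,\mu_x^\xi). $$
The function $m$ is continuous, $m\leq c$ and $m(0)\geq c-\eps^2$. By \cite{ekeland}, there is $\xi\in\mathcal C$ with $\|\xi\|\leq\eps$, $m(\xi)\geq m(0)$ and
\begin{equation}\label{eq:ekeland}
m(\xi')\leq m(\xi)+\eps\|\xi'-\xi\|\qquad\text{for all }\xi'\in\mathcal C.
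\end{equation}
Let $A^*\subset A$ be the compact set where the minimum $m(\xi)$ is reached. For a pair $\zeta=(k,w)$ on $\Sigma_x$, let $d_x(\zeta)$ be the minimum of \eqref{eq:firstvariation} at $(\sigma_x^\xi,\mu_x^\xi)$, with $\omega=w\,dA_{\sigma_x}$, among normalized first eigenfunctions. It is concave in $\zeta$. For $\zeta\in\mathcal B$, the function $x\mapsto d_x(\zeta_x)$ is lower semi-continuous by Lemma \ref{lem:continuity}.

\medskip
\noindent\textbf{Step 2:} There is $x\in A^*$ such that $d_x(\zeta)\leq\eps$ for all $\zeta=(k,w)$ with $w\geq0$ and $\|\zeta\|_x<1$.

Otherwise, each point of $A^*$ has such a pair with $d_x>\eps$. We extend it to the nearby fibers by a local trivialization. The strict inequalities persist on a neighborhood of the point. By concavity, a partition of unity on $P$ then gives $\zeta\in\mathcal B$ with $w\geq0$, $\|\zeta\|\leq1$ and $d_x(\zeta_x)>\eps$ on $A^*$.

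For small $t>0$, we have $\xi_t:=\xi+t\zeta\in\mathcal C$. Let $x_t\in A$ realize $m(\xi_t)$, and let $u_t$ be a normalized first eigenfunction of $(\sigma_{x_t}^{\xi_t},\mu_{x_t}^{\xi_t})$. Along a sequence $t\to0$, $x_t$ converges to some $x\in A^*$, and $u_t$ converges in $H^1$ to a normalized first eigenfunction of $(\sigma_x^\xi,\mu_x^\xi)$. Testing $u_t$ for $(\sigma_{x_t}^\xi,\mu_{x_t}^\xi)$ and using the mean value theorem, we get
$$ m(\xi_t)-m(\xi)\geq R_{\sigma_{x_t}^{\xi_t},\mu_{x_t}^{\xi_t}}(u_t)-R_{\sigma_{x_t}^{\xi},\mu_{x_t}^{\xi}}(u_t)\geq t\,\big(d_x(\zeta_x)+o(1)\big). $$
This contradicts \eqref{eq:ekeland}.

\medskip
\noindent\textbf{Step 3: Construction of $\Phi$.} Take $x$ as in Step 2 and $(\sigma',\mu')=(\sigma_x^\xi,\mu_x^\xi)$. By \eqref{eq:multiplicity}, the convex hull of the tensors $u\otimes u$, for $u\in K(\sigma',\mu')$ normalized, is the compact set of all $\sum_i\phi_i\otimes\phi_i$ with $\Phi=(\phi_1,\dots,\phi_N)$ normalized. The left-hand side of \eqref{eq:PS} is affine in this tensor and linear in $(k,w)$. By Step 2 and the minimax theorem, there is one $\Phi$ for which it is at most $\eps$ for all $(k,w)$ with $w\geq0$ and $\|(k,w)\|_x<1$. This is \eqref{eq:PS}.
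\end{proof}

\subsection{Convergence of Palais--Smale-like sequences}

\begin{prop}\label{prop:compactness}
Let $(\sigma_n,\mu_n)$ be weighted surfaces such that $\sigma_n$ converges uniformly to a smooth metric $\sigma$ and $\bl(\sigma_n,\mu_n)\to c>8\pi$. Let $\Phi_n\in K(\sigma_n,\mu_n)^N$ be normalized. Assume that, for all smooth $k$ and all smooth $w\geq0$,
\begin{equation}\label{eq:PSlimit}
\lim_{n\to\infty}\int\langle T_{\sigma_n}(\Phi_n),k\rangle_{\sigma_n}dA_{\sigma_n}=0,\qquad\limsup_{n\to\infty}\int(1-|\Phi_n|^2)\,w\,dA_\sigma\leq0.
\end{equation}
Then $\sigma$ is conformal to an extremal metric with $\bl=c$.
\end{prop}

\begin{proof}
We set $\nu_n:=\lambda_1(\sigma_n,\mu_n)\mu_n$ and $Q_n(u):=D_{\sigma_n}(u)-\int u^2d\nu_n$. The form $Q_n$ is non-negative on the hyperplane $\int u\,d\nu_n=0$, the coordinates of $\Phi_n$ belong to its kernel, and
\begin{equation}\label{eq:mass}
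D_{\sigma_n}(\Phi_n)=\int|\Phi_n|^2d\nu_n=\nu_n(\Sigma)\to c.
\end{equation}
Up to a subsequence, $\nu_n$ converges weakly to a measure $\nu$.

\medskip
\noindent\textbf{Step 1:} $\nu$ is not a Dirac mass.

This is the argument of \cite{girouard}. Assume that $\nu=c\,\delta_p$, and let $\delta>0$. In a conformal disk $B$ of $\sigma$ around $p$, we choose $f\in\mathcal C_c^\infty(B)$ with $0\leq f\leq1$, $f=1$ near $p$ and $D_\sigma(f)<\delta$. Hersch's lemma \cite{hersch} gives a conformal embedding $\Psi_n:B\to\Sph^2$ with $\int f\Psi_n\,d\nu_n=0$. Then
$$ \int f^2d\nu_n\leq D_{\sigma_n}(f\Psi_n)\leq(1+o(1))(\delta+8\pi), $$
so that $c\leq8\pi$, a contradiction.

\medskip
\noindent\textbf{Step 2:} There is a constant $C$ such that, for $n$ large and all $u\in H^1$,
\begin{equation}\label{eq:stability}
Q_n(u)\geq-C\|u\|_{L^2(dA_\sigma)}^2,\qquad\text{and thus}\qquad\int u^2d\nu_n\leq C\|u\|_{H^1}^2.
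\end{equation}

Let $p\in\Sigma$. Points have zero capacity and $\nu(\Sigma\setminus\{p\})>0$. Hence there is a smooth function $f$ that vanishes on a ball $B_p$ around $p$ and satisfies $D_\sigma(f)<\int f^2d\nu$. For $n$ large, $Q_n(f)<0$. As $Q_n$ cannot be negative definite on a plane, $Q_n\geq0$ on $H_0^1(B_p)$. We take finitely many smooth functions $\varphi_i$, each supported in such a ball, with $\sum_i\varphi_i^2=1$. We obtain
$$ 0\leq\sum_iQ_n(\varphi_iu)=Q_n(u)+\int u^2\sum_i|\nabla\varphi_i|_{\sigma_n}^2dA_{\sigma_n}. $$

\medskip
\noindent\textbf{Step 3:} Up to a subsequence, $\Phi_n$ converges strongly in $H^1$ to a map $\Phi$ with $|\Phi|=1$.

Let $\bar\Phi_n$ be the mean value of $\Phi_n$ for $dA_\sigma$. By \eqref{eq:mass}, $\Phi_n-\bar\Phi_n$ is bounded in $H^1$, hence in $L^2(\nu_n)$ by \eqref{eq:stability}. By \eqref{eq:mass} again, $\bar\Phi_n$ is bounded. We may therefore assume that $\Phi_n\to\Phi$ weakly in $H^1$ and strongly in $L^2$. From \eqref{eq:PSlimit}, $|\Phi|\geq1$ almost everywhere. Since $\Phi_n$ is in the kernel of $Q_n$, \eqref{eq:stability} gives
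$$ Q_n(\Phi)=Q_n(\Phi-\Phi_n)\geq-o(1). $$
Consequently,
$$ D_{\sigma_n}(\Phi_n)=\nu_n(\Sigma)\leq\int|\Phi|^2d\nu_n\leq D_\sigma(\Phi)+o(1). $$
By lower semi-continuity of the energy, all these terms converge to $c=D_\sigma(\Phi)$. Thus $\Phi_n\to\Phi$ strongly in $H^1$, and $\int(|\Phi|^2-1)\,d\nu_n\to0$.

We write $\Phi=s\Psi$ with $s=|\Phi|\geq1$. Then $\Psi\in H^1$ and
$$ \int|\Phi-\Psi|^2d\nu_n\leq\int(s^2-1)\,d\nu_n\to0. $$
We test the equation of $\Phi_n$ against $\Phi-\Psi$ and pass to the limit:
$$ 0=\int\langle\nabla\Phi,\nabla(\Phi-\Psi)\rangle\,dA_\sigma=\int\left(|\nabla s|^2+s(s-1)|\nabla\Psi|^2\right)dA_\sigma. $$
Hence $s$ is constant, and $\int(s^2-1)\,d\nu_n\to0$ forces $s=1$.

\medskip
\noindent\textbf{Step 4:} $\Phi$ is a branched minimal immersion by first eigenfunctions.

By \eqref{eq:stability}, $\int|\Phi_n-\Phi|^2d\nu_n\to0$. For any bounded map $Z\in H^1$, the equation of $\Phi_n$ then gives
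$$ \int\langle\nabla\Phi,\nabla Z\rangle\,dA_\sigma=\lim_{n\to\infty}\int\Phi\cdot Z\,d\nu_n. $$
Taking $Z$ orthogonal to $\Phi$, we see that $\Phi:\Sigma\to\Sph^{N-1}$ is weakly harmonic. It is smooth by H\'elein's theorem \cite{helein}, and it is not constant because $D_\sigma(\Phi)=c$. Taking $Z=\varphi\Phi$, we get $\nu=|\nabla\Phi|^2dA_\sigma$. The strong convergence and \eqref{eq:PSlimit} give $T_\sigma(\Phi)=0$. So $\Phi$ is a branched minimal immersion. Its induced metric $\frac12|\nabla\Phi|^2\sigma$ has area $c/2$, and its coordinates are eigenfunctions with eigenvalue $2$.

Finally, for $u$ smooth, the inequality $D_{\sigma_n}(u)\geq\min_a\int(u-a)^2d\nu_n$ passes to the limit. The first eigenvalue of the induced metric is therefore equal to $2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:minmax}}

Let $c=c_j$, and let $\mathcal K\subset\mathcal M$ be the set of classes that contain an extremal metric with $\bl=c$. We have to exclude two cases.
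\begin{itemize}
\item $\mathcal K$ is empty. We then set $\mathcal U=\emptyset$ and $j'=j$.
\item $\mathcal K$ is finite and $c_{j+1}=c$. We then let $\mathcal U\supset\mathcal K$ be given by Lemma \ref{lem:null}, and we set $j'=j+1$.
\end{itemize}
Let $\eps_n\to0$. We choose smooth families $(\sigma^n,\mu^n)$ with hyperbolic fibers and unit mass, and closed sets $A_n'$ with $\cat A_n'\geq j'$ on which $\bl\geq c-\eps_n^2$. In both cases, the closed set
$$ A_n:=\{x\in A_n'\ ;\ [\sigma_x^n]\notin\mathcal U\} $$
satisfies $\cat A_n\geq j$. By \eqref{eq:levels}, $\min_{A_n}\bl\leq c$ for every family. Proposition \ref{prop:ekeland} provides $x_n\in A_n$, a weighted surface $(\sigma_n,\mu_n)$ and a map $\Phi_n$. We set $\hat\sigma_n:=\sigma_{x_n}^n$.

Since $|\sigma_n-\hat\sigma_n|_{\hat\sigma_n}\leq\eps_n$, we have $\bl(\hat\sigma_n,\mu_n)\to c>\Lambda_1^-(\Sigma)$. By \eqref{eq:degeneration}, the classes $[\hat\sigma_n]$ stay in a compact subset of $\mathcal M$. After passing to a subsequence and identifying the fibers with $\Sigma$ by suitable diffeomorphisms, $\hat\sigma_n$ converges smoothly to a hyperbolic metric $\sigma$. As $\mathcal U$ is open, $[\sigma]\notin\mathcal U$. Moreover, $\sigma_n\to\sigma$ uniformly and $\lambda_1(\sigma_n,\mu_n)\to c$.

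For fixed smooth $k$ and $w\geq0$, we apply \eqref{eq:PS} to $(\pm k,0)$ and to $(0,w\,dA_\sigma/dA_{\hat\sigma_n})$. These pairs have bounded norms, so that \eqref{eq:PSlimit} holds. Proposition \ref{prop:compactness} gives $[\sigma]\in\mathcal K\subset\mathcal U$, a contradiction. \qed

\section{Families of handles and cross-caps}\label{sec:handle}

\subsection{Choice of the initial family}

We treat two cases together.

In the \emph{handle case}, $\Sigma$ is orientable of genus $\gamma\geq3$, and $M$ is the oriented surface of genus $\gamma-1$. In the \emph{cross-cap case}, $\Sigma$ is non-orientable with $\chi(\Sigma)\leq-2$. Every proper summand of $\Sigma$ is then a summand of some surface $M$ with $\Sigma\simeq M\sharp\RP$, and we take such a surface with the largest $\Lambda_1(M)$. In both cases,
$$ \chi(M)<0\qquad\text{and}\qquad\Lambda:=\Lambda_1(M)=\Lambda_1^-(\Sigma). $$

Let $g$ be a maximizer on $M$ \cite{petrides,kps}, let $g_0$ be the hyperbolic metric conformal to $g$, and let $\nu:=\lambda_1(g)\,dA_g$. The density of $\nu$ is smooth and vanishes only at the conical points of $g$. We have $\nu(M)=\Lambda$ and $\lambda_1(g_0,\nu)=1$. We write $K:=K(g_0,\nu)$, which consists of smooth functions, and $\|\cdot\|$ for the norm of $H^1(M,g_0)$.

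Let $S\subset M$ be a two-sided non-separating simple closed curve that avoids the conical points. In the handle case, if there is no conical point, we take $S=M$ instead. We define a compact manifold $Y$ of $g_0$-orthonormal frames, and the parameter space $P$, as follows.
\begin{itemize}
\item In the handle case, $Y$ is the set of all oriented frames at points of $S$, and $P=Y\times\Sph^1$.
\item In the cross-cap case, $Y\simeq S$ is a field of frames along $S$, and $P=Y$.
\end{itemize}
A frame $y\in Y$ at $p$ determines a Poincar\'e coordinate $z=z_1+iz_2$ centered at $p$. It is conformal, it is defined on a disk of fixed radius, and it depends smoothly on $y$.

Let $L$ be large and $\eps$ small. In the handle case, for $x=(y,\theta)$, we remove from $M$ the set $B:=B_+\cup B_-$, where $B_\pm=\{|z\mp2\eps|<\eps\}$. We glue the flat cylinder $G:=(\R/2\pi\Z)\times[-L,L]$ by
$$ (\alpha,L)\sim2\eps+\eps e^{i\alpha},\qquad(\alpha,-L)\sim-2\eps+\eps e^{-i(\alpha+\theta)}. $$
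In the cross-cap case, for $x=y$, we remove $B:=\{|z|<\eps\}$. We let $G$ be the flat M\"obius band $(\R/2\pi\Z)\times[0,L]$ with $(\alpha,0)\sim(\alpha+\pi,0)$, and we glue it by $(\alpha,L)\sim\eps e^{i\alpha}$. These identifications extend conformally to collars of the circles. We obtain a smooth bundle $X\to P$ with fibers $\Sigma_x\simeq\Sigma$, and with a smooth conformal structure along the fibers.

For $u\in H^1(\Sigma_x)$, let $\hat u\in H^1(M)$ be equal to $u$ outside $B$ and harmonic in $B$. For $v\in H^1(M)$, we set in the two cases respectively
$$ \ell(v):=\frac1{8\pi}\int_0^{2\pi}\big(v(2\eps+\eps e^{i\alpha})-v(-2\eps+\eps e^{i\alpha})\big)d\alpha,\qquad\ell(v):=\frac1\pi\int_0^{2\pi}v(\eps e^{i\alpha})\cos\alpha\,d\alpha. $$
The functional $\ell$ vanishes on constants. Taylor's formula, and the trace and Poincar\'e inequalities rescaled to $\{|z|<4\eps\}$, give
\begin{equation}\label{eq:ell}
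\ell(\phi)=\eps\,\partial_1\phi(0)+O(\eps^2\|\phi\|)\ \text{ for }\phi\in K,\qquad|\ell(v)|\leq C\|v\|\ \text{ for }v\in H^1(M).
\end{equation}
From now on, the constants do not depend on $x$, $L$ or $\eps$.

\begin{lem}\label{lem:neck}
There are $\kappa,\beta>0$, depending only on $L$, such that $\beta\to0$ and $\kappa/\beta\to0$ as $L\to\infty$, and
$$ \int_G|\nabla u|^2\geq(1-\kappa)\int_B|\nabla\hat u|^2+\beta\,\ell(\hat u)^2. $$
\end{lem}

\begin{proof}
We expand $u$ in Fourier series in $\alpha$. Consider a mode $a_m\cos m\alpha+b_m\sin m\alpha$, with $m\geq1$, on a boundary circle. Its harmonic extension to the disk has energy $E_m=\pi m(a_m^2+b_m^2)$. On a cylinder of length $L$, any extension has energy at least $E_m\tanh(mL)$, and at least $E_m\coth(mL)$ if it vanishes at the other end.

In the handle case, we apply the first bound to each half of $G$. The mean values on the two boundary circles differ by $4\ell(\hat u)$, so that the mode $m=0$ has energy at least $\frac{16\pi}L\ell(\hat u)^2$. We take $\kappa=1-\tanh L$ and $\beta=16\pi/L$.

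In the cross-cap case, the odd modes vanish on the core circle and $\ell(\hat u)=a_1$. We take $\kappa=1-\tanh2L$ and $\beta=\pi(\coth L-1)$.
\end{proof}

\subsection{A first-order correction of the metric}

A \emph{correction} is a pair $\xi=(k,w)$ of a smooth symmetric $2$-tensor and a smooth function on $M$, with $\int w\,d\nu=0$. We associate to it the quadratic form
$$ q_\xi(v):=\int_M\langle T_{g_0}(v),k\rangle\,dA_{g_0}-\int_Mv^2w\,d\nu. $$

\begin{prop}\label{prop:correction}
There are $a,r_1>0$ and corrections $\xi_y=(k_y,w_y)$, smooth in $y\in Y$, such that $\xi_y$ vanishes on $\{|z|\leq r_1\}$ and
$$ q_{\xi_y}(\phi)+(\partial_1\phi(0))^2\geq a\|\phi\|^2\qquad\text{for all }\phi\in K. $$
\end{prop}

\begin{proof}
We first fix a frame $y$ at $p$. As $\xi$ runs over the corrections that vanish near $p$, the forms $q_\xi(\phi)+(\partial_1\phi(0))^2$ describe an affine space of quadratic forms on $K$. Assume that none of them is positive definite. By separation from the open cone of positive definite forms, there is a non-zero map $\Phi$ with coordinates in $K$ such that
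$$ q_\xi(\Phi)+|\partial_1\Phi(0)|^2\leq0\qquad\text{for all these }\xi. $$
Then $q_\xi(\Phi)=0$ for all these $\xi$, and $\partial_1\Phi(0)=0$. The first property says that $\Phi$ is weakly conformal and that $|\Phi|$ is a positive constant. The second one then gives $d\Phi(p)=0$. But $\Delta_{g_0}|\Phi|^2=0$ reads
$$ |\nabla\Phi|^2dA_{g_0}=|\Phi|^2\,d\nu, $$
and the density of $\nu$ is positive at $p\in S$. This is a contradiction.

So each $y$ has a correction that vanishes near $p$ and makes the form positive definite. The same correction works for all frames close to $y$. These conditions are convex in $\xi$, and we conclude with a finite partition of unity on $Y$.
\end{proof}

\subsection{Estimates on the first eigenvalue}

We fix a smooth function $\eta\geq0$ on $\mathbb C$ that vanishes near $\{|z|\leq3\}$, is equal to $1$ on $\{|z|\geq4\}$, and satisfies $\int_{\mathbb C}(\eta-1)=0$. We set $\eta_\eps(z)=\eta(z/\eps)$, extended by $1$ to $M$. The density of $\nu$ is smooth, so that
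\begin{equation}\label{eq:eta}
\int_M(\eta_\eps-1)\,d\nu=O(\eps^3).
\end{equation}
We assume that $\beta\leq1$ and $4\eps<r_1$, and we set $t:=\frac12\beta\eps^2$. We give $\Sigma_x$ the conformal structure of $g_0+tk_y$ on $M\setminus B$ and that of the flat metric on $G$. These structures fit together, because $k_y$ vanishes near $\overline B$. We represent them by metrics $\sigma_x$, smooth on $X$. Finally, we set
$$ \mu_x:=(\eta_\eps+tw_y)\,\nu\ \text{ on }M\setminus B,\qquad\mu_x:=0\ \text{ on }G. $$
For $\eps$ small, $(\sigma_x,\mu_x)$ is a smooth family, and $\mu_x(\Sigma_x)=\Lambda+O(\eps^3)$ by \eqref{eq:eta}.

\begin{cl}\label{cl:mass}
If $v=\phi+\psi$, with $\phi\in K$ and $\psi\in H^1(M)$, then
$$ \left|\int_M(\eta_\eps-1)v^2d\nu\right|\leq C\eps^{5/2}\|\phi\|^2+C\eps\|\psi\|^2. $$
\end{cl}

\begin{proof}
Let $\Omega=\{|z|<4\eps\}$, and let $\bar v$ be the Euclidean mean value of $v$ on $\Omega$. The embedding $H^1\subset L^8$ gives $\|v\|_{L^2(\Omega)}\leq C\eps^{3/4}\|v\|$. Since $K$ is a finite-dimensional space of smooth functions, $\|\nabla v\|_{L^2(\Omega)}\leq C(\eps\|\phi\|+\|\psi\|)$. By \eqref{eq:eta} and the Poincar\'e inequality,
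\begin{equation*}
\begin{split}
\left|\int_M(\eta_\eps-1)v^2d\nu\right|&\leq C\int_\Omega|v^2-\bar v^2|+C\eps^3\bar v^2\\
&\leq C\eps\|v\|_{L^2(\Omega)}\|\nabla v\|_{L^2(\Omega)}+C\eps\|v\|_{L^2(\Omega)}^2\\
&\leq C\eps^{7/4}\|v\|\big(\eps\|\phi\|+\|\psi\|\big)+C\eps^{5/2}\|v\|^2.
\end{split}
\end{equation*}
It remains to use $\eps^{7/4}\|v\|\,\|\psi\|\leq\eps^{5/2}\|v\|^2+\eps\|\psi\|^2$.
\end{proof}

\begin{prop}\label{prop:gain}
For $L$ large enough and then $\eps$ small enough, $\bl(\sigma_x,\mu_x)>\Lambda$ for all $x\in P$.
\end{prop}

\begin{proof}
Let $u\in H^1(\Sigma_x)$ belong to the hyperplane $\int_M\hat u\,d\nu=0$. We write $\hat u=\phi+\psi$, where $\phi\in K$ and $\psi$ is orthogonal in $L^2(\nu)$ to $K$ and to the constants. The gap above the first eigenvalue of $(g_0,\nu)$ gives $\delta>0$ such that
$$ D_{g_0}(\hat u)-\int_M\hat u^2d\nu=D_{g_0}(\psi)-\int_M\psi^2d\nu\geq\delta\|\psi\|^2. $$
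With Lemma \ref{lem:neck}, we obtain
$$ D_{\sigma_x}(u)-\int u^2d\mu_x\geq\delta\|\psi\|^2+I+II+III+IV, $$
where
\begin{align*}
I&:=D_{g_0+tk_y}(\hat u)-D_{g_0}(\hat u)-t\int_M\hat u^2w_y\,d\nu, & II&:=\beta\,\ell(\hat u)^2,\\
III&:=-\kappa\int_B|\nabla\hat u|^2, & IV&:=-\int_M(\eta_\eps-1)\hat u^2d\nu.
\end{align*}
We have $I=t\,q_{\xi_y}(\hat u)+O(t^2\|\hat u\|^2)$. The forms $q_{\xi_y}$ are uniformly bounded on $H^1(M)$ and $t\leq\eps^2$, so that
$$ I\geq t\,q_{\xi_y}(\phi)-C\eps^3\|\phi\|^2-C\eps\|\psi\|^2. $$
By \eqref{eq:ell} and the choice of $t$,
$$ II\geq\tfrac12\beta\,\ell(\phi)^2-\beta\,\ell(\psi)^2\geq t\,(\partial_1\phi(0))^2-C\eps^3\|\phi\|^2-C\beta\|\psi\|^2. $$
Next, $III\geq-C\kappa(\eps^2\|\phi\|^2+\|\psi\|^2)$, and $IV$ is controlled by Claim \ref{cl:mass}. We add these estimates and use Proposition \ref{prop:correction}:
$$ D_{\sigma_x}(u)-\int u^2d\mu_x\geq\left(\tfrac12a\beta-C\kappa-C\eps^{1/2}\right)\eps^2\|\phi\|^2+\big(\delta-C(\kappa+\beta+\eps)\big)\|\psi\|^2. $$
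By Lemma \ref{lem:neck}, we can fix $L$ such that $C\kappa\leq a\beta/8$ and $C(\kappa+\beta)\leq\delta/2$. We also have $\int u^2d\mu_x\leq C(\|\phi\|^2+\|\psi\|^2)$. Hence there is $a'>0$, depending on $L$ only, such that for $\eps$ small and all $x\in P$,
$$ D_{\sigma_x}(u)\geq(1+a'\eps^2)\int u^2d\mu_x $$
on a hyperplane of $H^1(\Sigma_x)$. This hyperplane meets non-trivially the plane spanned by the constants and a first eigenfunction. Thus $\lambda_1(\sigma_x,\mu_x)\geq1+a'\eps^2$, and
$$ \bl(\sigma_x,\mu_x)\geq(1+a'\eps^2)(\Lambda-C\eps^3)>\Lambda $$
for $\eps$ small.
\end{proof}

\subsection{Conclusion}

Proposition \ref{prop:gain} is assumption (3) of Theorem \ref{theo:minmax}. In all cases $P$ is a closed aspherical manifold, so that $\pi_1(P)$ is torsion-free. It remains to study the monodromy and the cup products.

\begin{proof}[Proof of Theorem \ref{theo:orientable}]
The circle $\{|z|=4\eps\}$ splits $\Sigma_x$ into a one-holed torus $H$, which contains the handle, and a copy $M^\circ$ of $M$ minus a disk. We have $\pi_1(P)=\pi_1(Y)\times\Z$.

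The generator of the factor $\Z$ acts by a Dehn twist $\tau$ along the core of $G$. Along a loop $b$ of $Y$, the coordinate $z$ trivializes the bundle of the tori $H$. Hence $b$ acts as the identity on $H$, and it acts on $M^\circ$ by pushing the disk along $b$. Let $UM$ be the unit tangent bundle of $M$, identified with the bundle of oriented frames, and let $\Mod(M^\circ)$ be the mapping class group relative to the boundary. The three homomorphisms
$$ \pi_1(Y)\longrightarrow\pi_1(UM)\longrightarrow\Mod(M^\circ)\longrightarrow\Mod(\Sigma) $$
are injective. For the first one, either $Y=UM$, or $Y$ is the restriction of $UM$ to an essential curve. The second one is the disk-pushing homomorphism, which is injective in genus at least two \cite[Section 4.2]{fm}. The third one is injective because the complement of $M^\circ$ is a one-holed torus \cite[Theorem 3.18]{fm}.

Now assume that $(b,n)$ has trivial monodromy. The element $b$ acts trivially on $H_1(H)\subset H_1(\Sigma)$, while $\tau^n$ does not unless $n=0$. So $n=0$, and then $b=1$. This proves assumption (1).

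If $S$ is a curve, $P$ is a three-dimensional torus and assumption (2) holds with $r=4$. If $S=M$, the Euler class of $Y=UM$ is even. By the Gysin sequence, some class $f\in H^1(Y;\Z/2)$ is non-zero on the fibers. We multiply $f$ by two classes of $H^1(M;\Z/2)$ with non-zero product and by the generator of $H^1(\Sph^1;\Z/2)$. The result is the non-zero class of $H^4(P;\Z/2)$, so that assumption (2) holds with $r=5$. We conclude by Theorem \ref{theo:minmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nonorientable}]
Here $P$ is a circle, and assumption (2) holds with $r=2$. Let $W\subset M$ be an annular neighborhood of $S$, and take $\eps$ so small that $B$ stays in $W$. The monodromy pushes the cross-cap once around $W$. It is the product of two Dehn twists along the components of $\partial W$, up to a power of the twist along $\partial G$. This last twist is isotopically trivial, because $\partial G$ bounds a M\"obius band.

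The two components of $\partial W$ cut $\Sigma$ into two connected pieces, of Euler characteristics $-1$ and $\chi(M)<0$. Their four lifts to the orientation cover are therefore essential and pairwise non-isotopic. The monodromy lifts to a product of twists, or of inverse twists, along these four disjoint curves. Such a product has infinite order \cite[Section 3.3]{fm}. This proves assumption (1), and Theorem \ref{theo:minmax} applies.
\end{proof}

\end{document}
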